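\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Proof}{\textbf{Proof. }}
\newcommand{\qqed}{\qed\medskip}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Univ}{C^*_\Theta(\N^n)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Kdim}{Kdim}

\begin{document}
\title[Twisted Commuting Isometries on Hardy Submodules]{On $C^*$-Algebras Generated by Twisted Commuting Isometries on Hardy Submodules}
\author{Claude}
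\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05 (Primary); 47A13, 47A15, 46L65 (Secondary)}
\keywords{universal $C^*$-algebra, commuting isometries, twist, Hardy space, invariant subspace, lifting property}

\begin{abstract}
Let $\Univ$ be the universal $C^*$-algebra generated by $n\geq 2$ isometries with $v_iv_j=e^{2\pi i\theta_{ij}}v_jv_i$. The coordinate shifts on the twisted Hardy space of the polydisc satisfy these relations, but they generate only a nuclear quotient. We show that their restrictions to a suitable finitely generated invariant subspace generate the universal $C^*$-algebra itself, even modulo the compact operators. Two generators suffice for $H^2(\D^n)$, and $n+2$ suffice for an arbitrary twist. Hence every tuple of twisted commuting isometries on a separable Hilbert space is a direct summand of this one restriction, up to an arbitrarily small compact perturbation.

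We also show that $\Univ$ has the lifting property. The same holds for Murphy's twisted $C^*$-algebra of every countable Ore monoid with amenable group of fractions.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
By Coburn's theorem (\cite{Co67}), every non-unitary isometry generates the Toeplitz algebra $\mathcal T$. Thus it makes no difference whether we take the universal isometry, the shift on $H^2(\D)$, or its restriction to a non-zero invariant subspace.

For $n\geq 2$ commuting isometries, these three constructions separate. The universal tuple generates Murphy's algebra $C^*(\N^n)$, in which nothing is assumed about $v_i^*v_j$ for $i\neq j$. The coordinate shifts on $H^2(\D^n)$ generate the much smaller algebra $\mathcal T^{\otimes n}$. Both can be twisted by a real skew-symmetric matrix $\Theta$. In Weber's terminology (\cite{W13}), we obtain the \textbf{\emph{free twist}} $\Univ$ and the \textbf{\emph{tensor twist}}. For $n=2$ he proved that the tensor twist is nuclear and that the free twist is not exact.

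The third construction restricts the coordinate shifts to a \textbf{\emph{submodule}}, that is, to a closed invariant subspace of the Hardy space. It is one of the main motivations for studying commuting isometries, going back to Berger, Coburn and Lebow (\cite{BCL78}). The resulting $C^*$-algebra is a quotient of the free twist, and the basic question is how large this quotient can be. The known results on finitely generated submodules of $H^2(\D^2)$ place it close to the tensor twist: in the cases treated so far, the two shifts doubly commute modulo Hilbert--Schmidt operators. Yang conjectured that this always happens (\cite{Y99}).

The \textbf{first main result} of this article is that the quotient can be everything (Theorem \ref{Main}). For every $n\geq 2$ and every $\Theta$, there is a submodule of the twisted Hardy space on which $\Univ$ acts faithfully, and without non-zero compact operators in its image. It can be generated by $n+2$ vectors, and by two functions if $\Theta=0$. The generators can be chosen arbitrarily close to any prescribed ones. Consequently, a norm inequality for the shifts and their adjoints holds on all finitely generated submodules if and only if it holds for all twisted commuting isometries. Moreover, one fixed submodule approximately absorbs every such tuple.

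This raises the question of how badly behaved $\Univ$ is. For $n=2$ its defect ideal is stably isomorphic to $C^*(\Z*\Z_2)$ by \cite{W13}. For $n\geq3$ the corresponding algebra is generated by commuting unitaries and by projections subject to further relations, and we know of no comparable description. The \textbf{second main result} is that $\Univ$ nevertheless has the lifting property for all $n$ and $\Theta$ (Theorem \ref{LP}). The proof applies to all countable Ore monoids with amenable group of fractions.

The end of section \ref{SectMod} describes earlier work and the origin of the techniques we use.\\

We proceed as follows. Section \ref{SectMod} introduces finite systems of vectors which certify lower bounds for norms in a representation. The lifting property is proved in section \ref{SectLP}, which is independent of the later sections. In section \ref{SectCyc} we show that singly generated modules already determine the norm of $\Univ$. Section \ref{SectCorr} explains how to move systems of vectors into the Hardy space. These tools are combined in section \ref{SectMain}, and consequences are drawn in section \ref{SectCons}. Two auxiliary facts are proved in the appendix.

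\section{Twisted commuting isometries and their modules}\label{SectMod}

\noindent
Throughout, $\N=\{0,1,2,\ldots\}$ and $n\geq 2$. We fix a real skew-symmetric $n\times n$ matrix $\Theta=(\theta_{ij})$ and put $\lambda_{ij}=e^{2\pi i\theta_{ij}}$.

\begin{defn}
The \emph{free twist} $\Univ$ is the universal $C^*$-algebra generated by isometries $v_1,\ldots,v_n$ with $v_iv_j=\lambda_{ij}v_jv_i$. The \emph{noncommutative torus} $A_\Theta$ is the universal $C^*$-algebra generated by unitaries $z_1,\ldots,z_n$ with the same relations.
\end{defn}

Put $z^\alpha=z_1^{\alpha_1}\cdots z_n^{\alpha_n}$ for $\alpha\in\Z^n$. Then
\[z^\alpha z^\beta=\sigma(\alpha,\beta)z^{\alpha+\beta},\qquad \sigma(\alpha,\beta)=\prod_{i>j}\lambda_{ij}^{\alpha_i\beta_j}.\]
Linear combinations of the $z^\alpha$ are called Laurent polynomials. The algebra $\Pol$ of polynomials is the span of the $z^\alpha$ with $\alpha\in\N^n$, and it carries the norm of $A_\Theta$. Let $\tau$ be the canonical trace and $L^2=L^2(A_\Theta,\tau)$, with $A_\Theta$ acting from the left. The \emph{Hardy space} $H^2$ is the closure of $\Pol$ in $L^2$. For $\Theta=0$ it is $H^2(\D^n)$.

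A \emph{unitary module} is a Hilbert space $K$ with a unital representation of $A_\Theta$. A \emph{submodule} is a closed $\Pol$-invariant subspace $M\subseteq K$. It gives a representation
\[\pi_M:\Univ\to\mathcal L(M),\qquad v_i\mapsto z_i|_M .\]
Twisted commuting isometries extend to twisted commuting unitaries (\cite{L00}). So every unital representation on a separable space is of this form, with $K$ separable. We write $[x_1,\ldots,x_r]$ for the submodule generated by $x_1,\ldots,x_r$.

The adjoints $\pi_M(v_i)^*$ involve the projection onto $M$. To control it, we keep track of vectors in $M$ and of vectors orthogonal to $M$. For $x,y\in K$, let $x\boxtimes y$ be the functional $p\mapsto\langle px,y\rangle$ on $\Pol$. Its norm is at most $\|x\|\|y\|$.

\begin{defn}
A \emph{system} $(x;y)=(x_1,\ldots,x_r;y_1,\ldots,y_m)$ is a finite family of vectors in a unitary module.
\begin{itemize}
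\item Its \emph{defect} is $\sum_{i,j}\|x_i\boxtimes y_j\|$. The system is \emph{exact} if the defect is zero, that is, if all $y_j$ are orthogonal to $[x_1,\ldots,x_r]$.
\item Its \emph{moments} are the numbers $\langle z^\alpha\xi,\eta\rangle$, where $\alpha\in\Z^n$ and $\xi,\eta$ are members of the system. The \emph{order} of such a moment is $\max_i|\alpha_i|$.
\end{itemize}
Systems with given $r$ and $m$, possibly in different modules, carry the topology of pointwise convergence of moments.
\end{defn}

\begin{defn}
A \emph{test} is a triple $(a,c,N)$ with $a\in\Univ$, $0<c<\|a\|$ and $N\geq1$. A submodule $M$ \emph{passes} the test if $\|\pi_M(a)\xi\|>c\|\xi\|$ for all non-zero $\xi$ in some $N$-dimensional subspace of $M$.

An exact system is a \emph{witness} for the test if it has an open neighborhood with the following property: whenever $(x';y')$ is an exact system in this neighborhood, every submodule which contains the $x_i'$ and is orthogonal to the $y_j'$ passes the test.
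\end{defn}

By definition, witnesses form an open subset of the exact systems. Every test is passed by some submodule: take a multiple of a faithful representation. If $M$ passes all tests with $a$ in a dense subset and $c$ rational, then the essential norm of $\pi_M(a)$ equals $\|a\|$ for every $a$.

\begin{lem}\label{Recog}
Let $H$ be a submodule of a separable unitary module $K$, generated by a countable set $X$. If $H$ passes a test, then the test has a witness $(x;y)$ with $x_i\in X$ and $y_j\in K\ominus H$. If $X$ is finite, we may take $x$ to be all of $X$.
\end{lem}
\Proof Enumerate $X$ and a dense subset of $K\ominus H$. Let $\mathbf s_\nu$ be the system formed by the first $\nu$ terms of both lists, using all of $X$ if $X$ is finite. Suppose that no $\mathbf s_\nu$ is a witness. Then there are exact systems $(x^\nu;y^\nu)$ in modules $K_\nu$, whose moments of order at most $\nu$ are within $1/\nu$ of those of $\mathbf s_\nu$, and submodules $M_\nu\subseteq K_\nu$ which contain $x^\nu$, are orthogonal to $y^\nu$, and fail the test.

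Let $M_\infty\subseteq K_\infty$ be the Hilbert space ultraproducts. Since the moments converge, $x_i\mapsto(x_i^\nu)_\nu$ and $y_j\mapsto(y_j^\nu)_\nu$ extend to an isometry $J:K\to K_\infty$ which intertwines $A_\Theta$. We have $JH\subseteq M_\infty$ and $J(K\ominus H)\perp M_\infty$, hence $P_{M_\infty}J=JP_H$. So $\pi_H$ is a subrepresentation of the ultraproduct of the $\pi_{M_\nu}$. Representing a basis of the $N$-dimensional subspace by sequences, we see that some $M_\nu$ passes the test, a contradiction.\qqed

We close this section with an account of related work. The algebras $\Univ$ are among Murphy's semigroup $C^*$-algebras (\cite{M94}). For $n=2$, their structure was determined by Murphy (\cite{M96}) without twist and by Weber (\cite{W13}) in general, both building on \cite{BCL78}. See also \cite{JPS05}.

On the spatial side, take $n=2$ and $\Theta=0$, and let $R_1,R_2$ be the restricted shifts on a submodule of $H^2$. If the cross commutator $[R_1^*,R_2]$ is compact, then $C^*(R_1,R_2)$ is a quotient of $\mathcal T\otimes\mathcal T$ modulo the compacts, so it is nuclear. The cross commutator is known to be compact for homogeneous submodules (Curto, Muhly and Yan, \cite{CMY91}). It is Hilbert--Schmidt for submodules generated by polynomials (Yang, see \cite{Y99}, \cite{Y18}). Extending \cite{LIY18}, Wang, Zhao and Zhu proved the same for all finitely generated submodules containing a non-zero polynomial (\cite[Th. 5.1]{WZZ24}). Submodules with non-compact core operator are known, but the examples recorded in \cite{LIY18} are not finitely generated. For twisted pairs with compact cross commutator, Ghosh and Sau recently extended the invariants of \cite{BCL78} (\cite{GS26}). We know of no earlier submodule on which the universal algebra acts faithfully.

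Several of our techniques have well-known ancestors. The iterative correction of functionals $x\boxtimes y$ in section \ref{SectCorr} is Scott Brown's method (\cite{B78}, \cite{ABFP85}), which was developed for the polydisc by Bercovici and Westwood (\cite{BW92}) and by Eschmeier (\cite{E01}). It controls compressions of polynomials, whereas we need all $^*$-monomials and a bounded number of generators. Tensoring with a regular representation and averaging over F\o lner sets is standard; Clou\^atre and Dor-On use gradings for finite-dimensional approximation in \cite{CD21}. The relation between the lifting property and lifts of dilated representations is studied by Enders and Shulman (\cite{ES24}). Lemma \ref{Krull} is a perturbative form of Stafford's stable range argument (\cite{S77}).

\section{The lifting property}\label{SectLP}

\noindent
Relations between isometries cannot in general be lifted from a quotient. We show that the identity representation is approximately a corner of representations which depend only on one positive invertible matrix. Such matrices do lift.\\

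In this section, $G$ is a countable amenable group with a normalized $\T$-valued $2$-cocycle $\sigma$, and $P\subseteq G$ is a submonoid with $G=P^{-1}P$. Let $D=C^*_\sigma(P)$ be the universal $C^*$-algebra generated by isometries $v_p$, $p\in P$, with $v_pv_q=\sigma(p,q)v_{pq}$. For $P=\N^n$ and $\sigma$ as above, this is $\Univ$. We write $z^\gamma$, $\gamma\in G$, both for the unitaries of the twisted left regular representation and for the basis of $\ell^2(G)$. Put $\alpha\leq\gamma$ if $\gamma\alpha^{-1}\in P$.

Let $F\subseteq G$ be finite, let $B$ be a unital $C^*$-algebra, and let $W\in M_F(B)$ be positive and invertible. For $\gamma\in G$, let $p_\gamma\in M_F(\C)$ be the projection onto the coordinates $\alpha\leq\gamma$. Then
\[Q_\gamma=W^{1/2}p_\gamma(p_\gamma Wp_\gamma)^{-1}p_\gamma W^{1/2}\]
is the projection of the Hilbert module $B^F$ onto $W^{1/2}p_\gamma B^F$, where the inverse is taken in the corner. These projections increase with $\gamma$. Hence
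\[M_W=\bigoplus_{\gamma\in G}z^\gamma\otimes Q_\gamma B^F\subseteq\ell^2(G)\otimes B^F\]
is complemented and invariant under $z^p\otimes1$ for $p\in P$. Restriction gives a unital representation $\pi_W$ of $D$ by adjointable operators on $M_W$. With $(e_\gamma)$ the standard basis of $B^F$, put
\[\xi_\gamma=z^\gamma\otimes W^{1/2}e_\gamma\in M_W,\qquad \xi=|F|^{-1/2}\sum_{\gamma\in F}\xi_\gamma .\]
The element $b=\langle\xi,\xi\rangle\in B$ is invertible, and
\[\Phi_W:D\to B,\qquad \Phi_W(a)=b^{-1/2}\langle\xi,\pi_W(a)\xi\rangle b^{-1/2}\]
is unital and completely positive. The construction is natural: $\rho\circ\Phi_W=\Phi_{\rho(W)}$ for every unital homomorphism $\rho$ on $B$.

\begin{lem}\label{ApproxId}
The identity of $D$ is a point-norm limit of maps $\Phi_W$ with $B=D$.
\end{lem}
\Proof Fix $F$ and $\eps>0$. Since $G=P^{-1}P$, there is a $t\in G$ with $tF^{-1}\subseteq P$. For $\gamma\in F$, write $z^t(z^\gamma)^*=c_\gamma z^{t\gamma^{-1}}$ with $c_\gamma\in\T$, and put $w_\gamma=c_\gamma v_{t\gamma^{-1}}$. Then
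\begin{equation}\label{wrel}
w_{p\gamma}v_p=\sigma(p,\gamma)w_\gamma\qquad\text{if }p\in P\text{ and }\gamma,p\gamma\in F .
\end{equation}
In particular, the projections $q_\gamma=w_\gamma w_\gamma^*$ increase with $\gamma$.

Define $R:D^F\to D\oplus D^F$ by $Re_\gamma=(w_\gamma,\eps e_\gamma)$, and let $W=R^*R\geq\eps^2$. We identify $D^F$ with the range of the isometry $RW^{-1/2}$. Then $W^{1/2}e_\gamma$ becomes $Re_\gamma$, and $Q_\gamma$ becomes the projection of $D\oplus D^F$ onto $Rp_\gamma D^F$. Let $\iota$ be the inclusion of the first summand, and let $\gamma\in F$. The range of $Q_\gamma$ lies in $q_\gamma D\oplus D^F$ and contains $Re_\gamma$, and $\|Re_\gamma-\iota w_\gamma\|=\eps$. Therefore
\begin{equation}\label{Qest}
\|Q_\gamma\iota-\iota q_\gamma\|\leq\eps .
\end{equation}
By (\ref{wrel}) we have $q_\gamma w_{p\gamma}=\sigma(p,\gamma)w_\gamma v_p^*$. Combining this with (\ref{wrel}) and (\ref{Qest}), we obtain for $\gamma,p\gamma\in F$:
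\[\|\pi_W(v_p)\xi_\gamma-\xi_{p\gamma}v_p\|\leq2\eps,\qquad\|\pi_W(v_p)^*\xi_{p\gamma}-\xi_\gamma v_p^*\|\leq3\eps .\]
The errors for different $\gamma$ lie in orthogonal summands. Now let $F$ run through a left F\o lner sequence and let $\eps\to0$. Then $\|\pi_W(a)\xi-\xi a\|\to0$ for $a=v_p$ and $a=v_p^*$, hence for all $a\in D$. Since $\langle\xi,\xi\rangle=1+\eps^2$, the claim follows.\qqed

Recall that $D$ has the \emph{lifting property} if every completely positive contraction from $D$ into a quotient $B/I$ has a completely positive contractive lift.

\begin{thm}\label{LP}
Let $G$ be a countable amenable group with a $2$-cocycle $\sigma$, and let $P$ be a submonoid with $G=P^{-1}P$. Then $C^*_\sigma(P)$ has the lifting property. In particular, $\Univ$ has the lifting property for all $n$ and $\Theta$.
\end{thm}
\Proof Choose a unital surjection $\rho:C^*(\F_\infty)\to D$. Since $C^*(\F_\infty)$ has the lifting property (Kirchberg, see \cite[Sect. 13.1]{BO08}), it suffices to lift the identity of $D$ along $\rho$. Every positive invertible $W\in M_F(D)$ has a positive invertible lift $\tilde W$, and then $\Phi_{\tilde W}$ lifts $\Phi_W$. By Arveson's theorem (\cite{A77}), the liftable completely positive contractions on a separable $C^*$-algebra form a point-norm closed set. Now apply Lemma \ref{ApproxId}.\qqed

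\section{Reduction to one generator}\label{SectCyc}

\noindent
The aim of this section is to show that every test has a witness with a single vector $x$. Monomials of very high degree behave like additional variables. We use two of them to implement a module endomorphism which carries one generator to another.

\begin{defn}
An \emph{extended module} is a unitary module $K$ with two commuting unitaries $\omega_+,\omega_-$ which commute with $A_\Theta$. For $g=(\alpha,j_+,j_-)\in\Z^n\times\Z^2$, put $U_g=z^\alpha\omega_+^{j_+}\omega_-^{j_-}$. Let $\Sg$ be the monoid of all $g$ with $j_+,j_-\geq0$ such that
\[\alpha_1\geq0\ \text{ if }j_+=0,\qquad\qquad\alpha_2,\ldots,\alpha_n\geq0\ \text{ if }j_-=0 .\]
We write $x\perp_\Sg y$ if $U_gx\perp y$ for all $g\in\Sg$.
\end{defn}

For $L\geq1$ put $g^L=\alpha+L(j_+,j_-,\ldots,j_-)\in\Z^n$. If all $|\alpha_i|<L$, then $g\in\Sg$ if and only if $g^L\in\N^n$. Below, $A_\Theta$ acts on $L^2\otimes K$ through the first factor only.

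\begin{lem}\label{Scales}
Let $K$ be an extended module. There are integers $L_\nu\to\infty$ and isometries $J_\nu:K\to L^2\otimes K$ with the following properties, where $Z^\nu_g=z^{g^{L_\nu}}$.
\begin{itemize}
\item[(a)] Every $J_\nu x$ is a Laurent polynomial with coefficients in $K$.
\item[(b)] $\|Z_g^\nu J_\nu-J_\nu U_g\|\to0$ for every $g\in\Z^n\times\Z^2$.
\item[(c)] If $x\perp_\Sg y$, then $J_\nu x\boxtimes J_\nu y=0$.
\item[(d)] If the function $g\mapsto\langle U_gx,y\rangle$ on $\Sg$ is supported on a finite subset of $\N^n\times\{0\}$, then $\|J_\nu x\boxtimes J_\nu y-x\boxtimes y\|\to0$.
\end{itemize}
\end{lem}
\Proof Let $\Phi=\{0,\ldots,\nu-1\}^{n+2}$. By A.1, we may choose $L=L_\nu\geq2\nu$ such that all $\lambda_{ij}^L$ and $\lambda_{ij}^{L^2}$ are as close to $1$ as we wish. Hence we may arrange $|\sigma(h^L,g^L)-\sigma(\beta,\alpha)|<1/\nu$ for all $h=(\beta,\cdot,\cdot)$ and $g=(\alpha,\cdot,\cdot)$ in $\Phi-\Phi$. The map $g\mapsto g^L$ is injective on $\Phi-\Phi$. Put
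\[J_\nu x=|\Phi|^{-1/2}\sum_{g\in\Phi}Z_g^\nu\otimes U_g^*x .\]
This is an isometry satisfying (a). For (b), use $Z_h^\nu Z_g^\nu=\sigma(h^L,g^L)Z^\nu_{h+g}$ and $U_{h+g}^*U_h=\sigma(\beta,\alpha)U_g^*$, together with the F\o lner property of $\Phi$.

The number $\langle z^\gamma J_\nu x,J_\nu y\rangle$ vanishes unless $\gamma=h^L$ for some $h\in\Phi-\Phi$. In that case it is a scalar multiple of $\langle U_hx,y\rangle$, and $\gamma\in\N^n$ means $h\in\Sg$. This proves (c). In the situation of (d), it shows that the coefficients of $J_\nu x\boxtimes J_\nu y$ vanish outside a fixed finite set. They converge by (b).\qqed

\begin{cor}\label{Laurent}
Every exact system is a limit of exact systems consisting of Laurent polynomials in modules $L^2\otimes\C^m$.
\end{cor}
\Proof Given $(x;y)$ in $K$, let $\omega_\pm$ be the coordinate functions on $K\otimes L^2(\T^2)$. Then $x_i\otimes1\perp_\Sg y_j\otimes1$, and Lemma \ref{Scales} applies.\qqed

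\begin{thm}\label{Cyclic}
Every test has a witness of the form $(x;y_1,\ldots,y_m)$ with a single vector $x$. In particular, singly generated modules give a separating family of representations of $\Univ$.
\end{thm}
\Proof By Lemma \ref{Recog}, it suffices to show the following. If the test has a witness with $r\geq2$ vectors $x_i$, then some submodule with $r-1$ generators passes it.

\emph{Step 1: free modules.} By Corollary \ref{Laurent}, we may assume that the witness consists of Laurent polynomials in $L^2\otimes\C^m$. Add $r$ new coordinates, and put a small constant in the $i$-th new coordinate of $x_i$. The system is still exact, so it is still a witness. Now the Gram matrix $W=(\sum_lx_{il}x_{jl}^*)\in M_r(A_\Theta)$ is invertible, and the rows of $X=W^{1/2}$ have the same moments as the $x_i$. So we may assume that
\[K=(L^2)^r,\qquad x_i=\text{the }i\text{-th row of }X,\qquad H=[x_1,\ldots,x_r]=(H^2)^rX,\]
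and $H$ passes the test. By Lemma \ref{Recog}, choose $y_j\in K\ominus H$ such that $(x;y)$ is a witness.

Let $H^2_+$ be the closed span of the $z^\alpha$ with $\alpha_2,\ldots,\alpha_n\geq0$, and $H^2_-$ that of the $z^\alpha$ with $\alpha_1\geq0$. Put $H_\pm=(H_\pm^2)^rX$. Since $X$ is invertible and $(H^2)^\perp=(H^2_+)^\perp+(H^2_-)^\perp$, we can write $y_j=y_j^++y_j^-$ with $y_j^\pm\perp H_\pm$.

\emph{Step 2: two additional variables.} For small $\delta>0$, define the operator $A$ on $K$ by $A(\sum_ig_ix_i)=\delta g_1x_2$ for $g_i\in L^2$. It is right multiplication by a matrix over $A_\Theta$. It preserves $H_\pm$, and $A^2=0$. The operators
\[T=A^*A+AA^*,\qquad C=(1-T)^{1/2}\]
commute with $A$ and $A^*$, and $C$ is invertible. On $K\otimes L^2(\T)$, with coordinate function $\zeta$ and $t=\zeta^2$, put
\[Y=A-tA^*,\qquad\omega_\pm=\zeta C\pm Y .\]
The operator $\bar\zeta Y$ is skew-adjoint with square $-T$. Hence the $\omega_\pm$ are commuting unitaries with $\omega_+\omega_-=t$, and we have an extended module. Note that $Y^2=-tT$.

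Let $I$ be the subspace of $K\otimes L^2(\T)$ with $\zeta$-frequencies at least $2$. Put
\[y_j'=y_j+\zeta\,C^{-1}A^*(y_j^+-y_j^-).\]
Then $\|y_j'-y_j\|=O(\delta)$. We claim that
\begin{equation}\label{Sperp}
H+I\perp_\Sg y_j' .
\end{equation}
The space $I$ is invariant under $U_g$ for $g\in\Sg$, and $H+I$ is orthogonal to $y_j'$. The images $U_gH$, $g\in\Sg$, lie in $H$, in $I$, or in $\omega_\pm^lH_\pm$ with $l\geq1$. Let $h\in H_\pm$. Modulo $I$ we have
\[\omega_\pm h\equiv\pm Ah+\zeta Ch,\qquad\omega_\pm^2h\equiv\pm2\zeta CAh,\qquad\omega_\pm^lh\equiv0\quad(l\geq3).\]
The second vector is orthogonal to $y_j'$ because $A^2=0$. For the first one,
\[\langle\omega_\pm h,y_j'\rangle=\pm\langle Ah,y_j^++y_j^-\rangle+\langle Ah,y_j^+-y_j^-\rangle=\pm2\langle Ah,y_j^\pm\rangle=0 .\]
This proves (\ref{Sperp}).

\emph{Step 3: removing a generator.} Let $\mathcal B$ be the closure of $A_\Theta[t]$ in $C(\T,A_\Theta)$, and let $\mathcal E=\mathcal B^r\subseteq K\otimes L^2(\T)$. We construct $\xi\in x_1+t\mathcal E$ such that $\mathcal E$ equals the left $\mathcal B$-module $\mathcal E'$ generated by
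\[Y^l\xi,\ Y^lx_3,\ \ldots,\ Y^lx_r\qquad(l\geq0).\]

In the left Hilbert module $A_\Theta^r$, let $E_1$ be the orthogonal complement of the direct summand $\ker A=\bigoplus_{i\geq2}A_\Theta x_i$. Let $E_2=A_\Theta x_2$, and let $\Pi$ be the projection onto $E_1\oplus E_2$. The operator $A$ maps $E_1$ isomorphically onto $E_2$, and we write $V$ for its polar part. The operator $T$ is invertible on $E_1\oplus E_2$ and zero on the complement. The component $e_1$ of $x_1$ in $E_1$ is a free generator of $E_1$, and $e_2=Ve_1$ is a free generator of $E_2$. Write
\[x_1=e_1+\beta e_2+x^0,\qquad\beta\in A_\Theta,\quad\Pi x^0=0 .\]
Define $b_0,b_1\in\mathcal B$ and $\xi$ by
\[\begin{pmatrix}b_0&b_1\\-tb_1&b_0\end{pmatrix}=\exp\begin{pmatrix}0&\beta\\-t\beta&0\end{pmatrix},\qquad\xi=b_0e_1+b_1e_2+x^0 .\]
Then $\xi\in x_1+t\mathcal E$. The operator $T^{-1/2}\Pi Y=V-tV^*$ sends $\xi$ to $-tb_1e_1+b_0e_2$. The exponential is invertible, and the vectors $(1-\Pi)x_i$, $i\geq3$, form a basis of $(1-\Pi)A_\Theta^r$. Hence
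\[\Pi\xi,\qquad T^{-1/2}\Pi Y\xi,\qquad(1-\Pi)x_3,\ \ldots,\ (1-\Pi)x_r\]
is a $\mathcal B$-basis of $\mathcal E$. It remains a basis if we replace $\Pi$ and $T^{-1/2}\Pi$ by sufficiently good approximations by polynomials in $T$. Since $tT=-Y^2$, it follows that $t^l\mathcal E\subseteq\mathcal E'$ for some $l$. Modulo $t\mathcal E$ we have $\xi\equiv x_1$ and $Y\xi\equiv\delta x_2$, so $\mathcal E=\mathcal E'+t\mathcal E$. Iterating this, we get $\mathcal E=\mathcal E'+t^l\mathcal E=\mathcal E'$.

Let $\mathcal N$ be the closed span of $U_g\xi,U_gx_3,\ldots,U_gx_r$ for $g\in\Sg$. It is invariant under $Y=(\omega_+-\omega_-)/2$ and under $tz^\alpha=U_{(\alpha,1,1)}$ for every $\alpha\in\Z^n$. Hence it contains $t\mathcal E'=t\mathcal E$. Therefore it contains $x_1$, and also $\delta x_2=Yx_1+tA^*x_1$.

\emph{Step 4: conclusion.} Approximate each $x_i$ by a finite linear combination of the vectors spanning $\mathcal N$. Apply Lemma \ref{Scales}, and put
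\[H_\nu=[J_\nu\xi,J_\nu x_3,\ldots,J_\nu x_r].\]
By (\ref{Sperp}) and part (c), $H_\nu$ is orthogonal to all $J_\nu y_j'$. For fixed $g\in\Sg$ and large $\nu$ we have $Z_g^\nu\in\Pol$. So by part (b), there are $x_i^\nu\in H_\nu$ with $\|x_i^\nu-J_\nu x_i\|\to0$. Thus the exact systems $(x^\nu;J_\nu y')$ converge to $(x;y')$. If $\delta$ is small and $\nu$ is large, they are witnesses, and $H_\nu$ passes the test.\qqed

\section{Corrections inside the Hardy space}\label{SectCorr}

\noindent
So far we have freely added coordinates to $L^2$. We now show that extra coordinates can be folded back into a single copy of $L^2$, at the price of a small defect, and that small defects can be removed. A \emph{Hardy system} is a system $(x;y)$ in $L^2$ with all $x_i\in H^2$.

\begin{lem}\label{Fold}
Let $\mathcal X$ be a finite family in $L^2\oplus(L^2\otimes\C^m)$, and write $x=x^0\oplus x^1$ for its members. For all $\delta>0$ and $d\in\N$, there are vectors $x'\in x^0+\Pol$ such that for all $x,y\in\mathcal X$:
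\begin{itemize}
\item[(a)] $\|x'-x^0\|<\|x^1\|+\delta$,
\item[(b)] $\|x'\boxtimes y'-x\boxtimes y\|<\delta$,
\item[(c)] $|\langle z^\alpha x',y'\rangle-\langle z^\alpha x,y\rangle|<\delta$ whenever all $|\alpha_i|\leq d$.
\end{itemize}
\end{lem}
\Proof By approximation, we may assume that $x^0$ and the components $x^1_l$ of $x^1$ are Laurent polynomials. The error in $x^0$ can be added back to $x'$ at the end.

Choose orthonormal trigonometric polynomials $\chi_1,\ldots,\chi_m$ on $\T$ with very small $L^1$-norms, for instance normalized Dirichlet kernels with disjoint sets of frequencies. Let $w=z_1z_2^*$, and put
\[x'=x^0+\sum_lx^1_l\,\chi_l(w^L)\,z^{(S,\ldots,S)},\]
where first $L$ and then $S$ are large. For large $S$, the sum is a polynomial.

Let $p\in\Pol$, or let $p=z^\alpha$ with all $|\alpha_i|\leq d$. If $j\neq0$, one exponent of $w^{Lj}$ is at least $L$. Hence $\tau(p\,x^1_l\,w^{Lj}(y^1_{l'})^*)=0$, provided $L$ exceeds a bound depending only on $d$ and the given Laurent polynomials. So only the constant term $\delta_{ll'}$ of $\chi_l\overline{\chi_{l'}}$ contributes, and
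\[\langle p(x'-x^0),y'-y^0\rangle=\langle px^1,y^1\rangle .\]
This gives (a). Since $w^L$ is a Haar unitary, the mixed terms satisfy
\[|\langle p(x'-x^0),y^0\rangle|\leq\|p\|\,\|y^0\|_{A_\Theta}\sum_l\|x_l^1\|_{A_\Theta}\|\chi_l\|_1,\]
and similarly with $x$ and $y$ exchanged. This gives (b) and (c).\qqed

\begin{lem}\label{Factor}
Let $(x;y)$ be a system of Laurent polynomials in $L^2$ with defect less than $\eta^2$. Then there is a system $(b;d)$ in some $L^2\otimes\C^m$ with
\[b_i\boxtimes d_j=-x_i\boxtimes y_j,\qquad\|b_i\|<\eta,\qquad\|d_j\|<\eta .\]
\end{lem}
\Proof Let $\phi=-x_i\boxtimes y_j$. Only finitely many $\phi(z^\alpha)$ are non-zero. Extend $\phi$ to $A_\Theta$ without increasing its norm, and take Fej\'er means for the gauge action of $\T^n$. These have the form $\tau(\,\cdot\,e)$ for Laurent polynomials $e$ with $\|e\|_1\leq\|\phi\|$. On $\Pol$, they differ from $\phi$ only in a fixed finite set of coefficients, and the differences tend to zero. Correcting these coefficients, we find a Laurent polynomial $e$ with $\phi=\tau(\,\cdot\,e)$ on $\Pol$ and with $\|e\|_1$ arbitrarily close to $\|\phi\|$.

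By polar decomposition, $e=b_{ij}d_{ij}^*$ with $\|b_{ij}\|^2=\|d_{ij}\|^2=\|e\|_1$. Use one copy of $L^2$ for each pair $(i,j)$. In that copy, let $b_i$ and $d_j$ have the components $b_{ij}$ and $d_{ij}$, and let all other vectors vanish.\qqed

\begin{prop}\label{Exact}
Let $(x;y)$ be a Hardy system with defect less than $\eta^2$. Then there is an exact Hardy system $(x';y')$ with $\|x_i'-x_i\|\leq2\eta$ and $\|y_j'-y_j\|\leq2\eta$.
\end{prop}
\Proof After an arbitrarily small change, the $x_i$ are polynomials and the $y_j$ are Laurent polynomials. By Lemma \ref{Factor}, the system $(x\oplus b;y\oplus d)$ is exact. By Lemma \ref{Fold}, we obtain a Hardy system with defect less than $\eta^2/4$, whose vectors are within $\eta$ of the original ones. Repeat this with $\eta/2,\eta/4,\ldots$ and pass to the limit.\qqed

\section{A faithful representation on a finitely generated submodule}\label{SectMain}

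\noindent
In this section, $k=n+2$. If $\Theta=0$, we also allow $k=2$. We show that a witness for any test can be inserted into a submodule with $k$ generators by changing the generators only slightly. We add a tiny new component to the generators. A polynomial relation between the old generators then kills everything except this component.\\

For $s\in\Pol^k$ and a tuple $u$ of $k$ vectors, write $s\cdot u=\sum_is_iu_i$.

\begin{lem}\label{Relation}
Fix a test. There is a dense set of $f\in\Pol^k$ in $(H^2)^k$ for which there are an $s\in\Pol^k$ and an exact system $(u_1,\ldots,u_k;y_1,\ldots,y_m)$ of Laurent polynomials in some $L^2\otimes\C^{m'}$ such that
\[s\cdot f=0\qquad\text{and}\qquad(s\cdot u;y)\text{ is a witness.}\]
\end{lem}
\Proof By Theorem \ref{Cyclic} and Corollary \ref{Laurent}, there is a witness $(x;y)$ consisting of Laurent polynomials, with a single vector $x$.

Let $k=n+2$. Given $f\in\Pol^k$, we may add arbitrarily small scalars to $f_1,\ldots,f_{n+1}$ so that they generate $\Pol$ as a left ideal, by Lemma \ref{Krull}. Then $f_k=\sum_{i<k}q_if_i$ with $q_i\in\Pol$. Take $s=(-q_1,\ldots,-q_{k-1},1)$ and $u=(0,\ldots,0,x)$.

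Now let $\Theta=0$ and $k=2$. By Lemma \ref{Krull} again, we may assume that the common zero set $Z\subseteq\C^n$ of $f_1$ and $f_2$ has dimension at most $n-2$ and does not contain $0$. Then some non-zero homogeneous polynomial vanishes on $Z$. For $L\geq1$, let $\Gamma\subseteq\T^n$ be the subgroup generated by the diagonal circle and by the elements of order dividing $L$. It is a finite union of circles. For generic $\zeta\in\T^n$, the finitely many complex lines through $0$ and $\zeta\Gamma$ therefore miss $Z$. By the Nullstellensatz, there are polynomials $g_1,g_2$ with $g_1f_1+g_2f_2=1$ on $\zeta\Gamma$.

Let $\mu$ be the Haar measure of the coset $\zeta\Gamma$, and regard $(x;y)$ as a system in $L^2(\mu)\otimes\C^{m'}$. Every non-zero frequency of $\mu$ lies in $L\Z^n$ and has coordinate sum zero. So it has one coordinate $\geq L$ and one coordinate $\leq-L$. Hence, for large $L$, passing to $\mu$ changes neither the functionals $x\boxtimes y_j$ nor the moments up to any prescribed order. Thus we still have a witness. Take $s=(-f_2,f_1)$ and $u=(-g_2x,g_1x)$. Then $(u;y)$ is exact and $s\cdot u=x$. Finally, apply Corollary \ref{Laurent} to $(u;y)$.\qqed

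\begin{prop}\label{Insert}
Fix a test and $\eta>0$. Let $(f_1,\ldots,f_k;h_1,\ldots,h_p)$ be an exact Hardy system. Then there is an exact Hardy system
\[(f_1',\ldots,f_k';h_1',\ldots,h_p',y_1',\ldots,y_m')\]
with $\|f_i'-f_i\|<3\eta$ and $\|h_j'-h_j\|<3\eta$, and an $s'\in\Pol^k$, such that $(s'\cdot f';y')$ is a witness.
\end{prop}
\Proof Moving each vector by less than $\eta$, we may assume that $f$ is as in Lemma \ref{Relation}, that the $h_j$ are Laurent polynomials, and that $(f;h)$ has defect less than $\eta^2$. Let $s$ and $(u;y)$ be given by that lemma. Write $K_0$ for the module containing $(u;y)$, and put
\[\phi_{il}(\alpha)=\langle z^\alpha u_i,y_l\rangle .\]
This function has finite support, and it vanishes on $\N^n$. We construct an extended module $K=K_1\oplus K_2\oplus K_3$. In it, put $\Delta=(\omega_+-\omega_-)/\sqrt2$.

\emph{The first summand carries the witness.} Let $K_1=K_0\otimes L^2(\T^2)$, where $\omega_\pm$ are the coordinate functions. Put
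\[\hat u_i=u_i\otimes1,\qquad\hat y_l=\Delta(y_l\otimes1),\qquad\hat x=\Delta(s\cdot\hat u).\]
The system $(\hat x;\hat y)$ has the same moments as the witness $(s\cdot u;y)$. For $g=(\alpha,j_+,j_-)$ we have
\[\sqrt2\,\langle U_g\hat u_i,\hat y_l\rangle=\begin{cases}\phi_{il}(\alpha)&\text{if }(j_+,j_-)=(1,0),\\-\phi_{il}(\alpha)&\text{if }(j_+,j_-)=(0,1),\\0&\text{otherwise.}\end{cases}\]

\emph{The second summand cancels these inner products on $\Sg$.} Let $K_2=(L^2)^k\otimes L^2(\T)$, where $\omega_+=\omega_-=\zeta$ is the coordinate function. Let $e_i\in(L^2)^k$ have the entry $1$ in the $i$-th place and $0$ elsewhere. Choose Laurent polynomials $w_l\in(L^2)^k$ with
\[\sqrt2\,\langle z^\alpha e_i,w_l\rangle=\begin{cases}-\phi_{il}(\alpha)&\text{if }\alpha_1<0,\\\phi_{il}(\alpha)&\text{if }\alpha_1\geq0.\end{cases}\]
Then
\begin{equation}\label{Cancel}
\hat u_i\oplus(e_i\otimes1)\perp_\Sg\hat y_l\oplus(w_l\otimes\zeta).
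\end{equation}
Indeed, only $g\in\Sg$ with $j_++j_-=1$ contribute. If $g=(\alpha,0,1)$, then $\alpha_1\geq0$ and the two contributions cancel. If $g=(\alpha,1,0)$, then $\alpha_2,\ldots,\alpha_n\geq0$. In this case the contributions cancel for $\alpha_1<0$, and both vanish for $\alpha_1\geq0$.

\emph{The third summand cancels the defect of $(f;h)$.} Let $(b;d)$ be the system given by Lemma \ref{Factor} for $(f;h)$. Let $K_3$ be the tensor product of its module with $L^2(\T)$, again with $\omega_+=\omega_-=\zeta$.

For $\eps>0$, define vectors in $K$ by
\begin{align*}
B_i&=\eps^2\hat u_i\oplus\eps(e_i\otimes1)\oplus(b_i\otimes1),\\
D_j&=0\oplus0\oplus(d_j\otimes1),\\
Y_l&=\hat y_l\oplus\eps(w_l\otimes\zeta)\oplus0 .
\end{align*}
By (\ref{Cancel}) we have $B_i\perp_\Sg Y_l$. The pairs $B_i,D_j$ satisfy the hypothesis of Lemma \ref{Scales}(d), and $B_i\boxtimes D_j=-f_i\boxtimes h_j$. Since $\Delta$ vanishes on $K_2\oplus K_3$,
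\begin{equation}\label{Extract}
\eps^{-2}\Delta(s\cdot B)=\hat x .
\end{equation}
Fix $\eps$ so small that $\|B_i\|<\eta$ and that the exact system $(\hat x;Y)$ is a witness.

Now apply Lemma \ref{Scales}. In a finite sum of copies of $L^2$, we obtain the systems
\[f_i^\nu=f_i\oplus J_\nu B_i,\qquad h_j^\nu=h_j\oplus J_\nu D_j,\qquad y_l^\nu=0\oplus J_\nu Y_l .\]
By parts (c) and (d), the defect of $(f^\nu;h^\nu,y^\nu)$ tends to zero. Put
\[s^\nu=\frac{1}{\sqrt2\,\eps^2}\big(Z^\nu_{(0,1,0)}-Z^\nu_{(0,0,1)}\big)\,s\in\Pol^k .\]
The norms of the entries of $s^\nu$ are bounded independently of $\nu$. From $s\cdot f=0$, equation (\ref{Extract}) and part (b), we get $\|s^\nu\cdot f^\nu-0\oplus J_\nu\hat x\|\to0$. Hence the systems $(s^\nu\cdot f^\nu;y^\nu)$ converge to $(\hat x;Y)$.

For each $\nu$, apply Lemma \ref{Fold} with $\delta$ sufficiently small and $d$ sufficiently large, depending on $\nu$. This yields Hardy systems, denoted by the same letters, with the following properties. Their defects tend to zero, $(s^\nu\cdot f^\nu;y^\nu)$ still converges to $(\hat x;Y)$, and
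\[\limsup_\nu\|f_i^\nu-f_i\|<\eta,\qquad\limsup_\nu\|h_j^\nu-h_j\|<\eta .\]
By Proposition \ref{Exact}, they can be made exact by changes which tend to zero in norm. Since the $s^\nu$ are bounded, these properties persist. For large $\nu$, the exact system $(s^\nu\cdot f^\nu;y^\nu)$ is therefore a witness.\qqed

\begin{thm}\label{Main}
Let $n\geq2$ and let $\Theta$ be arbitrary. Let $k=n+2$, or let $k=2$ if $\Theta=0$. There is a dense set of $(f_1,\ldots,f_k)\in(H^2)^k$ such that, for $M=[f_1,\ldots,f_k]$, the representation
\[\pi_M:\Univ\to\mathcal L(M)\]
is faithful and its image contains no non-zero compact operator.
\end{thm}
\Proof Let $\Omega$ be the set of all $(f,(h_j)_{j\in\N})\in(H^2)^k\times(L^2)^{\N}$ with $h_j\perp[f_1,\ldots,f_k]$ for all $j$. It is closed in the product of the norm topologies, so it is a Baire space.

Given a test, consider the points of $\Omega$ for which $(s'\cdot f;h_{j_1},\ldots,h_{j_m})$ is a witness for some $s'\in\Pol^k$ and some indices $j_1,\ldots,j_m$. They form an open set, and at each of them $[f_1,\ldots,f_k]$ passes the test. This set is dense by Proposition \ref{Insert}: a basic open set restricts only finitely many $h_j$, and we may use the later coordinates for the $y_l'$ and for zeros.

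Intersect these sets over all tests $(a,c,N)$ with $c$ rational and $a$ in a countable dense subset of $\Univ$. At each point of the resulting dense $G_\delta$ set, the essential norm of $\pi_M(a)$ equals $\|a\|$ for all $a$. Since $(f,0)\in\Omega$ for every $f$, the corresponding tuples $f$ are dense in $(H^2)^k$.\qqed

\section{Consequences}\label{SectCons}

\noindent
Let $M$ be a submodule as in Theorem \ref{Main}, and put $R_i=z_i|_M$. We first describe in which sense $M$ contains every tuple of twisted commuting isometries.

\begin{cor}
Let $V_1,\ldots,V_n$ be isometries on a separable Hilbert space $H$ with $V_iV_j=\lambda_{ij}V_jV_i$, and let $\eps>0$. Then there is a unitary $U:M\to M\oplus H$ such that each operator
\[UR_iU^*-(R_i\oplus V_i)\]
is compact and has norm less than $\eps$. Moreover, any two submodules as in Theorem \ref{Main} give approximately unitarily equivalent tuples.
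\end{cor}
\Proof By Voiculescu's theorem (\cite{V76}), a faithful unital representation of a separable $C^*$-algebra on a separable space, whose image contains no non-zero compact operator, absorbs every unital separable representation in this sense.\qqed

Next we compare $M$ with the submodules discussed in section \ref{SectMod}.

\begin{cor}\label{Wild}
\begin{itemize}
\item[(a)] For $n=2$, the $C^*$-algebra $C^*(R_1,R_2)$ is not exact.
\item[(b)] For $i\neq j$, the operator $R_i^*R_j-\bar\lambda_{ij}R_jR_i^*$ is not compact.
\item[(c)] The subspace $z_1M+\dots+z_nM$ is not closed.
\end{itemize}
\end{cor}
\Proof (a) follows from \cite[Th. 4.7]{W13}.

(b) The element $v_i^*v_j-\bar\lambda_{ij}v_jv_i^*$ is non-zero. Indeed, on the submodule $[z_i,z_j]\subseteq H^2$ it sends $z_i$ to a non-zero multiple of $z_j$.

(c) The closure of $\sum_iz_iM$ has codimension at most $k$ in $M$. If the sum were closed, then $\sum_iR_iR_i^*$ would be Fredholm. So $\sum_iv_iv_i^*$ would be invertible in $\Univ$. But it annihilates the vector $1$ in the representation on $H^2$.\qqed

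For $n=2$ and $\Theta=0$, part (b) is incompatible with Yang's conjecture, and part (c) gives a negative answer to \cite[Problem 8]{Y18}.

The theorem also gives information on the universal algebra. For $n=2$ and irrational twist, the next statement is \cite[Rem. 4.8(b)]{W13}.

\begin{cor}
The $C^*$-algebra $\Univ$ is primitive for all $n\geq2$ and all $\Theta$.
\end{cor}
\Proof We show that $\pi_M$ is irreducible. Otherwise there are non-zero $f,g\in H^2$ with $[f]\perp[g]$. Then $\tau(z^\gamma fg^*)=0$ for all $\gamma\in\Z^n$, so $fg^*=0$.

Let $\alpha$ be the lexicographically least exponent occurring in $f$. Then $(z^\alpha)^*f$ has non-zero trace, and it belongs to the $H^2$-space of the subdiagonal algebra defined by the lexicographic order. By Jensen's inequality for subdiagonal algebras (see \cite{BL07}), the Fuglede--Kadison determinant of $f$ is at least $|\tau((z^\alpha)^*f)|>0$. So $f$ is injective as an affiliated operator. This contradicts $fg^*=0$ and $g\neq0$.\qqed

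\begin{rem}
The generators in Theorem \ref{Main} come from a category argument, and we have no formula for them. For $n=2$ and $\Theta=0$, the submodule $M$ contains no non-zero polynomial, by Corollary \ref{Wild}(b) and \cite[Th. 5.1]{WZZ24}. We do not claim that the number $n+2$ is optimal in the twisted case. We also leave open which proper quotients of $\Univ$ arise from submodules.
\end{rem}

\section*{Appendix}
\setcounter{thm}{1}
\renewcommand{\thethm}{A.\arabic{thm}}

\noindent
We record the two auxiliary facts used above.\\

\textbf{A.1 Recurrence.} Given finitely many real numbers $\theta_i$, there are arbitrarily large integers $L$ such that all $L\theta_i$ and $L^2\theta_i$ are as close to integers as we wish. To see this, choose rationally independent numbers $1,\beta_1,\ldots,\beta_l$ and an integer $q\geq1$ such that every $q\theta_i$ is an integer combination of them. By Weyl's theorem, the sequence $(m\beta_j,m^2\beta_j)_{j\leq l}$, $m\in\N$, is equidistributed modulo $\Z^{2l}$. Take $L=qm$ for suitable $m$.\\

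For the second fact, recall that a module has Krull dimension at most $d$ if, in every descending chain of submodules, all but finitely many factors have Krull dimension less than $d$. Only the zero module has Krull dimension $-1$. As an iterated skew polynomial ring, $\Pol$ has Krull dimension $n$ (\cite[Sect. 6.5]{MR01}).

\begin{lem}\label{Krull}
Let $f_1,\ldots,f_l\in\Pol$ with $l\leq n+1$. There are arbitrarily small $c_i\in\C$ such that
\[\Kdim\Big(\Pol\Big/\sum_{i\leq l}\Pol(f_i-c_i)\Big)\leq n-l .\]
For $l=n+1$, the elements $f_i-c_i$ therefore generate $\Pol$ as a left ideal.
\end{lem}
\Proof Let $I$ be a left ideal with $\Kdim(\Pol/I)\leq d$, where $d\geq0$. For $f\in\Pol$, put $I_c=I+\Pol(f-c)$. By induction on $l$, it suffices to show that $\Kdim(\Pol/I_c)<d$ for all but finitely many $c$.

Let $c_1,c_2,\ldots$ be distinct. The element $\prod_{j<m}(f-c_j)$ lies in $I_{c_1}\cap\dots\cap I_{c_{m-1}}$, and it is congruent to a non-zero scalar modulo $I_{c_m}$. Hence the $m$-th factor of the chain
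\[\Pol\supseteq I_{c_1}\supseteq I_{c_1}\cap I_{c_2}\supseteq\dots\supseteq I\]
is isomorphic to $\Pol/I_{c_m}$. All but finitely many of these factors have Krull dimension less than $d$.\qed

\end{document}
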